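# Simultaneous Policy Gradient Methods Find the Nash Equilibrium in Infinite-horizon Zero-sum Linear-quadratic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-player zero-sum linear-quadratic games over an infinite horizon, in discrete or continuous time, allowing multiplicative noise. The policy gradient methods known to converge globally in these games have two nested loops. We prove that the inner loop is unnecessary. Let both players use Gaussian policies and take one entropy-regularized natural policy gradient step per round, simultaneously and with a common constant step size. Then every iterate is stabilizing, and the iterates converge linearly to the Nash equilibrium. In robust control games any stabilizing controller is a valid starting point, provided the adversary's initial exploration variance is small. In discrete time the adversary's policy responds to the current control. An example shows that the usual simultaneous method, which lacks this response, can destabilize the system for all small step sizes.

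## 1 Introduction

Robust reinforcement learning trains a controller against an adversary that chooses the disturbance. In practice each of them takes a gradient step, and the process is repeated. The basic test case is the infinite-horizon zero-sum linear-quadratic (LQ) game, which also underlies $\mathcal H_\infty$ and risk-sensitive control [3].

The convergence theory for this game concerns a different procedure, in which one player waits while the other solves a full optimization problem. Zhang, Yang and Başar [21] proved convergence of such a nested method with a projection step. They also simulated simultaneous updates, but gave no guarantee for them. Later work removed the projection [5, 20] and obtained global linear rates and tolerance to errors [7], while keeping the inner loop. To our knowledge it has remained open whether a policy gradient method with simultaneous updates converges globally.

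The obstacle is stability. The cost is defined only for stabilizing pairs of policies, and neither player's cost decreases when both move. Indeed, adversarial training can destabilize the system [19].

Hambly, Xu and Yang [10] analyzed simultaneous natural policy gradient steps in another class of games, with a finite horizon and positive definite costs. Their idea is to let each player in turn face fixed reference policies, and to add up the resulting cost gaps. A lower bound on the noise then makes the interaction terms small. We adapt this idea to the problem of stability. We keep the two gaps as matrices $U$ and $V$, and add them *in parallel*, forming $(U^{-1}+V^{-1})^{-1}$. In a zero-sum game the interaction terms then cancel exactly, and the result is a Lyapunov matrix for the current pair of policies.

**Our Contributions.** Theorem 3.3 gives global linear convergence of the simultaneous natural policy gradient method, with an explicit step size. It needs no projection, no inner loop and no smallness of the interaction between the players. Its hypothesis can be met exactly when the game has a regular equilibrium, that is, when the Riccati equation has a stabilizing solution with the usual sign conditions.

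Corollary 3.4 treats robust control games. There, in continuous time, the method reduces to simultaneous descent–ascent on two ordinary state-feedback gains, preconditioned by the players' own control weights. Theorem 4.1 allows errors in the gradients. Proposition 5.1 shows that in discrete time the standard simultaneous method of [21] fails. The main technical step is Lemma 3.7, which splits a closed-loop trajectory into two unilateral deviations.

**Comparison to the Literature on Zero-sum LQ Games.**

- **Nested methods.** In [5, 12, 21] the inner problem is the controller's, and in [7, 19, 20] it is the adversary's. The second group starts from a controller that already meets the $\mathcal H_\infty$ constraint. We cover both kinds of initialization. The sample complexity results [18, 22] are for nested methods over a finite horizon.
- **Simultaneous methods.** Simultaneous policy iteration is Newton's method for the Riccati equation, and its guarantee is local [17]. Value iteration [1] has one loop, but it is not a policy gradient method and solves a joint stage game in every round. Recent results for general-sum differential games use a potential structure [14] or a local certificate [16].
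- **Borrowed tools.** The update is the entropy-regularized natural policy gradient of [6, 11]. For a single agent it is known that such updates average past value functions [15] and follow a path of regularized optima [13]. Lemma 3.6 is a two-player LQ form of that observation. Parallel addition of matrices is due to Anderson and Duffin [2].
- **Limits of the results.** We do not analyze the unpreconditioned gradient method or derive a sample complexity. The step size bound is polynomial in one condition number, but is conservative.

**Organization and Notation.** Section 2 describes the game. Section 3 states and proves the main result, Section 4 treats inexact gradients, and Section 5 contains the counterexample.

We identify a quadratic form $q$ with its symmetric matrix, so that $q(z)=z^\top qz$. We write $|v|_\Lambda^2=v^\top\Lambda v$ for any symmetric $\Lambda$, and $\|\cdot\|$ for the spectral norm. In discrete time, $\int_0^\infty\cdot\,dt$ means $\sum_{t\ge0}$.

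## 2 Zero-sum Linear-quadratic Games

### 2.1 Problem Set-up

Let $x\in\mathbb R^d$ be the state, $u\in\mathbb R^{k_1}$ the control and $w\in\mathbb R^{k_2}$ the adversary's action. Put $y=(x,u)$ and $z=(x,u,w)$. The dynamics are either

$$
dx_t=M_0z_t\,dt+\sum_{j=1}^JM_jz_t\,dW^j_t
\qquad\text{or}\qquad
x_{t+1}=M_1z_t+\sum_{j=2}^J\xi^j_tM_jz_t .
$$

The $W^j$ are independent Brownian motions, and the $\xi^j_t$ are independent with mean zero and variance one. They are independent of $x_0$, and $\mathbb E[x_0x_0^\top]\succ0$. In discrete time we define $M_0z=-x/2$.

The players use linear policies $u=-Kx$ and $w=-Ly$. If $L=(\ell,0)$, the adversary uses the state feedback $w=-\ell x$. Set

$$
X_K=\begin{pmatrix}I\\-K\end{pmatrix},\qquad Y_L=\begin{pmatrix}I\\-L\end{pmatrix},\qquad Z_{K,L}=Y_LX_K .
$$

In closed loop $z_t=Z_{K,L}x_t$. We call the range of $Z_{K,L}$ the *graph* of $(K,L)$. The pair is *stabilizing* if $\mathbb E|x_t|^2$ decays exponentially from every initial state. For such pairs the controller minimizes, and the adversary maximizes,

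$$
C(K,L)=\mathbb E\int_0^\infty c(z_t)\,dt ,
$$

where $c$ is an arbitrary quadratic form.

One operator handles both kinds of dynamics. For symmetric $P$ define the quadratic form

$$
\mathcal DP(z)=2x^\top PM_0z+\sum_{j\ge1}|M_jz|_P^2 .
$$

Then $\|\mathcal DP\|\le\gamma_M\|P\|$, where $\gamma_M=2\|M_0\|+\sum_{j\ge1}\|M_j\|^2$. Let $z_t$ and $z_t'$ be trajectories of two stabilizing pairs, driven by the same noise and started at $x$ and $x'$. Itô's formula, or telescoping, gives

$$
x^\top Px'=-\,\mathbb E\int_0^\infty z_t^\top(\mathcal DP)z_t'\,dt. \tag{2.1}
$$

We use three standard facts (see [4]).

- If $G\succ0$ and $\mathcal DG(z)\le-\nu|z|^2$ on the graph of $(K,L)$ for some $\nu>0$, then the pair is stabilizing and $\mathbb E\int_0^\infty|z_t|^2dt\le|x|_G^2/\nu$ from the initial state $x$. We call $G$ a *Lyapunov matrix*.
- Every stabilizing pair has a Lyapunov matrix.
- Every stabilizing pair has a unique *value matrix* $P^{K,L}$ such that $c+\mathcal DP^{K,L}$ vanishes on its graph. Moreover $C(K,L)=\mathbb E[x_0^\top P^{K,L}x_0]$.

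A *profile* is a tuple $(K,L,\Lambda_1,\Lambda_2)$ with $\Lambda_1,\Lambda_2\succ0$. It describes the Gaussian policies

$$
\pi_1(u\mid x)\propto e^{-|u+Kx|^2_{\Lambda_1}},\qquad \pi_2(w\mid y)\propto e^{-|w+Ly|^2_{\Lambda_2}} .
$$

Exploration only adds constants to the advantage functions below, so we compute with the mean actions. The *form* of the profile is

$$
\rho(z)=|u+Kx|^2_{\Lambda_1}-|w+Ly|^2_{\Lambda_2}.
$$

Let $\Pi_u$ and $\Pi_w$ select the $u$-rows and the $w$-rows of a matrix. Then

$$
\rho Z_{K,L}=0,\qquad \Pi_w\rho=-\Lambda_2\,[\,L\;\;I\,],\qquad \P i_uY_L^\top\rho=\Lambda_1\,[\,K\;\;I\;\;0\,]. \tag{2.2}
$$

In particular the form determines the profile.

**Definition 2.1.** A *regular equilibrium* is a profile with $(K^*,L^*)$ stabilizing whose form satisfies $\rho^*=c+\mathcal DP^*$ for some symmetric $P^*$.

This is the algebraic Riccati equation of the game, written with the squares completed.

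**Lemma 2.2 (Nash Equilibrium).** *A regular equilibrium satisfies $C(K^*,L)\le C(K^*,L^*)\le C(K,L^*)$ for all stabilizing deviations. If $\rho^*(0,u,0)\ge0$ for all $u$, the same holds with $L^*$ replaced by the state feedback $\ell^*=L^*X_{K^*}$.*

*Proof.* By (2.1), $C(K,L)-\mathbb E[x_0^\top P^*x_0]=\mathbb E\int\rho^*(z_t)\,dt$. The integrand is nonpositive if $K=K^*$ and nonnegative if $L=L^*$. If $w=-\ell^*x$, then $z=Z_{K^*,L^*}x+(0,u+K^*x,0)$, so $\rho^*(z)=\rho^*(0,u+K^*x,0)$ by (2.2). ∎

The next definition says that each of two test policies guarantees a finite cost, with a margin, whatever the opponent does.

**Definition 2.3.** A pair $(K^\dagger,L^\dagger)$ *brackets* a quadratic form $q$, with *bounds* $\underline P\preceq\overline P$ and *margin* $\nu>0$, if

$$
\begin{aligned}
(q+\mathcal D\overline P)(z)&\le-\nu|z|^2 &&\text{on } S_1=\{z: u=-K^\dagger x\},\\
(q+\mathcal D\underline P)(z)&\ge\nu|z|^2 &&\text{on } S_2=\{z: w=-L^\dagger y\}.
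\end{aligned}
$$

## 3 The Natural Policy Gradient Method with Known Parameters

The advantage function of a stabilizing pair is $a=c+\mathcal DP^{K,L}$. Define

$$
H_1=\Pi_uY_L^\top aY_L\Pi_u^\top,\quad E_1=-\Pi_uY_L^\top aZ_{K,L},\quad H_2=-\Pi_wa\Pi_w^\top,\quad E_2=\Pi_waY_L. \tag{3.1}
$$

Expand $a$ first around $w=-Ly$ and then around $u=-Kx$. Since $a$ vanishes on the graph, this gives $a=a_1-a_2$ with

$$
a_1=|u+Kx|^2_{H_1}-2(u+Kx)^\top E_1x,\qquad a_2=|w+Ly|^2_{H_2}-2(w+Ly)^\top E_2y. \tag{3.2}
$$

Here $a_i$ is player $i$'s own advantage function, with the opponent treated as part of the environment. With $\Sigma=\mathbb E\int x_tx_t^\top dt$, (2.1) gives

$$
\nabla_KC=2E_1\Sigma,\qquad \nabla_LC=-2E_2X_K\Sigma X_K^\top .
$$

So $E_1$ and $E_2$ play the role of the natural gradients of [8, 10].

**Algorithm 1 (Simultaneous Natural Policy Gradient Method).** Choose an initial profile and a step size $\eta$. For $m=0,1,\dots$, evaluate (3.1) at $(K^{(m)},L^{(m)})$ and set

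$$
\begin{aligned}
\Lambda_1^{(m+1)}&=(1-\eta)\Lambda_1^{(m)}+\eta H_1, & K^{(m+1)}&=K^{(m)}-\eta\,(\Lambda_1^{(m+1)})^{-1}E_1,\\
\Lambda_2^{(m+1)}&=(1-\eta)\Lambda_2^{(m)}+\eta H_2, & L^{(m+1)}&=L^{(m)}-\eta\,(\Lambda_2^{(m+1)})^{-1}E_2 .
\end{aligned}
$$

**Equivalent Form of the Update.** Completing the square shows that each player performs $\pi_i\leftarrow\pi_i^{1-\eta}e^{-\eta a_i}$, up to normalization. This is the entropy-regularized natural policy gradient step [6]. Each player uses only its own policy and its own advantage function.

Let $\rho^{(0)}$ be the form of the initial profile.

**Assumption 3.1 (Initial Policies).** There is one pair $(K^\dagger,L^\dagger)$ that brackets $c$ with bounds $\underline P_0\preceq\overline P_0$, and brackets $\rho^{(0)}$ with bounds $\underline P_1\preceq0\preceq\overline P_1$. In both cases the margin is $2\mu>0$.

The players need not know this pair.

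**Proposition 3.2 (Examples for Assumption 3.1).**

1. *If $(K^{(0)},L^{(0)})$ brackets $c$, the assumption holds for all $\Lambda_1^{(0)},\Lambda_2^{(0)}\succ0$.*
2. *Suppose $(K^{(0)},L^{(0)})$ is stabilizing and $(K^\dagger,L^{(0)})$ brackets $c$ for some $K^\dagger$. Then for each $\Lambda_1^{(0)}\succ0$ there is $\omega$ such that the assumption holds whenever $\Lambda_2^{(0)}\succeq\omega I$.*
3. *The gains of a regular equilibrium bracket $c$.*

Let $\Gamma$ be the largest norm of the four bounds in Assumption 3.1, and define the condition number

$$
\beta=1+\frac{\max\{\|c\|,\|\rho^{(0)}\|\}+\gamma_M\Gamma}{\mu}.
$$

**Theorem 3.3 (Global Convergence of the Simultaneous Natural Policy Gradient Method).** *Under Assumption 3.1 the game has exactly one regular equilibrium. Let $0<\eta\le1/(36\beta^{12})$. Then Algorithm 1 is well defined, and for every $m$:*

1. *the pairs $(K^{(m)},L^{(m)})$, $(K^{(m)},L^\dagger)$ and $(K^\dagger,L^{(m)})$ are stabilizing;*
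2. $\max\{\|K^{(m)}-K^*\|,\|L^{(m)}-L^*\|\}\le2\beta^6(1-\eta/2)^m$.

*In particular the error is at most $\epsilon$ once $m\ge\frac2\eta\log(2\beta^6/\epsilon)$.*

Together with Proposition 3.2, the theorem shows that some initial profile satisfies Assumption 3.1 if and only if a regular equilibrium exists.

Now consider the *robust control game*. It has no multiplicative noise, the drift or next state is $Ax+Bu+Dw$, and

$$
c=x^\top Qx+u^\top Ru-\gamma^2|w|^2,\qquad Q,R\succ0 .
$$

Call $K$ *robust* if $(K,0)$ is stabilizing and the closed-loop $\mathcal H_\infty$ norm from $w$ to $(Q^{1/2}x,R^{1/2}u)$ is less than $\gamma$.

**Corollary 3.4 (Robust Control).** *Suppose a robust gain exists. Let $L^{(0)}=0$ and let $(K^{(0)},0)$ be stabilizing. If $K^{(0)}$ is robust, or if $\Lambda_2^{(0)}$ is large enough, then Theorem 3.3 applies with $L^\dagger=0$. The pair $(K^*,\ell^*)$ is then a Nash equilibrium in state-feedback policies.*

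*In continuous time, take $\Lambda_1^{(0)}=R$ and $\Lambda_2^{(0)}=\omega I$. Then $L^{(m)}=(\ell^{(m)},0)$ for all $m$, and with $P^{(m)}$ the current value matrix the algorithm reads*

$$
K^{(m+1)}=K^{(m)}-\eta R^{-1}\big(RK^{(m)}-B^\top P^{(m)}\big),\qquad
\ell^{(m+1)}=\ell^{(m)}-\frac{\eta}{\omega_{m+1}}\big(\gamma^2\ell^{(m)}+D^\top P^{(m)}\big),
$$

*where $\omega_m=\gamma^2+(1-\eta)^m(\omega-\gamma^2)$.*

For a robust $K^{(0)}$ one may take $\omega=\gamma^2$, so that both steps are constant. In discrete time the adversary learns a nonzero coefficient on $u$. The closed loop depends on $L$ only through $LX_K$, so the same iterates can be played with simultaneous moves if the adversary is told $K$.

### 3.1 Regularity of the LQ Game and Properties of the Gradient Dynamics

**Lemma 3.5.**

1. *If $P\succeq0$ and $Px=0$, then $\mathcal DP(z)\ge0$ for every $z$ with state component $x$.*
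2. *Let $U,V\succ0$ and $G=(U^{-1}+V^{-1})^{-1}$. Then $G\preceq(U+V)/4$. If $z=z_1+z_2$, with state components $x_1=U^{-1}Gx$ and $x_2=V^{-1}Gx$, then*
$$\mathcal DG(z)\le\mathcal DU(z_1)+\mathcal DV(z_2).$$

*Proof.* In part 1 the first term of $\mathcal DP$ vanishes and the others are nonnegative.

For part 2, all vectors $p_1,p_2$ satisfy

$$
|p_1+p_2|_G^2=\max_s\big\{2s^\top(p_1+p_2)-|s|^2_{U^{-1}}-|s|^2_{V^{-1}}\big\}\le|p_1|_U^2+|p_2|_V^2 .
$$

Taking $p_1=p_2$ gives the first claim. Taking $p_i=M_jz_i$ handles the terms of $\mathcal DG$ with $j\ge1$. Finally $Gx=Ux_1=Vx_2$, so $x^\top GM_0z=x_1^\top UM_0z_1+x_2^\top VM_0z_2$. ∎

*Proof of Proposition 3.2.* We use Finsler's lemma [4]: if $N\succeq0$ and $q$ is positive definite on $\ker N$, then $q+tN\succ0$ for all large $t$. We first record two facts.

(a) If a pair brackets $c$, then $G=\overline P-\underline P$ is a Lyapunov matrix for it. Indeed, subtracting the two inequalities shows that $\mathcal DG$ is negative definite on the graph $S_1\cap S_2$. Lemma 3.5(1) then upgrades $G\succeq0$ to $G\succ0$.

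(b) Let $\rho$ be the form of a profile whose gains $(K,L)$ have a Lyapunov matrix $G$. On $\{u=-Kx\}$ the form $\rho$ is negative semidefinite, and on $\{w=-Ly\}$ it is positive semidefinite. In both cases its kernel is the graph. By Finsler's lemma, $(K,L)$ brackets $\rho$ with bounds $\pm\epsilon G$ for small $\epsilon>0$.

Part 1 follows from (a) and (b). Part 3 follows from (b), with bounds $P^*\pm\epsilon G$.

In part 2 take $L^\dagger=L^{(0)}$. The inequality for $\rho^{(0)}$ on $S_2$ follows from (b), and does not involve $\Lambda_2^{(0)}$. By (a), the pair $(K^\dagger,L^{(0)})$ has a Lyapunov matrix $G$. For large $t$, the form $|u+K^{(0)}x|^2_{\Lambda_1^{(0)}}+t\,\mathcal DG$ is negative definite on the graph of that pair. By Finsler's lemma, subtracting $\omega|w+L^{(0)}y|^2$ makes it negative definite on $S_1$ for large $\omega$. Take $\overline P_1=tG$. ∎

The next lemma describes one round of the algorithm. We allow inexact gradients and a shorter step $\theta$, since both will be needed.

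**Lemma 3.6 (Averaging of Forms).** *Consider a profile with stabilizing gains, form $\rho$ and advantage function $a$. Update it as in Algorithm 1 with step $\theta$, using symmetric matrices $\widehat H_i$ and matrices $\widehat E_i$ in place of $H_i$ and $E_i$. If the new matrices $\Lambda_i(\theta)$ are positive definite, the new form is*

$$
\rho(\theta)=(1-\theta)\rho+\theta(a+e)+\theta^2r(\theta),\qquad r(\theta)(z)=|\widehat E_1x|^2_{\Lambda_1(\theta)^{-1}}-|\widehat E_2y|^2_{\Lambda_2(\theta)^{-1}} .
$$

*Here $e$ is the form $a_1-a_2$ of (3.2), with $H_i$ and $E_i$ replaced by $\widehat H_i-H_i$ and $\widehat E_i-E_i$.*

*Proof.* Put $v=u+Kx$. The new gain satisfies $u+K(\theta)x=v-\theta\Lambda_1(\theta)^{-1}\widehat E_1x$. Therefore

$$
|u+K(\theta)x|^2_{\Lambda_1(\theta)}=(1-\theta)|v|^2_{\Lambda_1}+\theta\big(|v|^2_{\widehat H_1}-2v^\top\widehat E_1x\big)+\theta^2|\widehat E_1x|^2_{\Lambda_1(\theta)^{-1}} .
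$$

Subtract the corresponding identity for the adversary and use (3.2). ∎

Since $a=c+\mathcal DP^{K,L}$, the lemma says that each iterate solves the Riccati equation of a modified game exactly. Up to small errors, the cost of that game moves along the segment from $\rho^{(0)}$ to $c$.

### 3.2 Stability and Perturbation Analysis

**Lemma 3.7 (Unilateral Gaps).** *Let $(K^\dagger,L^\dagger)$ bracket $q$ with bounds $\underline P,\overline P$ and margin $\mu$. Suppose a profile has form $\rho=q+\mathcal D\widetilde P$, with $\underline P\preceq\widetilde P\preceq\overline P$. Then:*

1. *$\Lambda_1\succeq\mu I$ and $\Lambda_2\succeq\mu I$;*
2. *$\underline P\prec\widetilde P\prec\overline P$, and the pairs $(K^\dagger,L)$ and $(K,L^\dagger)$ are stabilizing;*
3. *$(K,L)$ is stabilizing, and $\mathbb E\int_0^\infty|z_t|^2dt\le x^\top(\overline P-\underline P)x/(2\mu)$ from the initial state $x$.*

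*Proof.* Define the gaps $U=\overline P-\widetilde P\succeq0$ and $V=\widetilde P-\underline P\succeq0$. Definition 2.3 gives

$$
\mathcal DU(z)\le-\rho(z)-\mu|z|^2\ \text{ on }S_1,\qquad \mathcal DV(z)\le\rho(z)-\mu|z|^2\ \text{ on }S_2. \tag{3.3}
$$

*Part 1.* At points with $x=0$, both left-hand sides in (3.3) are nonnegative by Lemma 3.5(1). The point $(0,0,w)\in S_1$ gives $|w|^2_{\Lambda_2}\ge\mu|w|^2$. The point $z=Y_{L^\dagger}(0,u)\in S_2$ gives $|u|^2_{\Lambda_1}\ge\rho(z)\ge\mu|u|^2$.

*Part 2.* The graph of $(K^\dagger,L)$ lies in $S_1$, and $\rho\ge0$ on it. Hence $\mathcal DU\le-\mu|z|^2$ there. By Lemma 3.5(1), $U$ has trivial kernel, so it is a Lyapunov matrix for $(K^\dagger,L)$. The graph of $(K,L^\dagger)$ lies in $S_2$, and $\rho\le0$ on it. The same argument applies to $V$.

*Part 3.* Let $G=(U^{-1}+V^{-1})^{-1}$, and let $z=(x,u,w)$ lie on the graph of $(K,L)$. Split $z=z_1+z_2$ by setting

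$$
\begin{aligned}
x_1&=U^{-1}Gx, & u_1&=-K^\dagger x_1, & w_1&=w-w_2,\\
x_2&=V^{-1}Gx, & u_2&=u-u_1, & w_2&=-L^\dagger(x_2,u_2).
\end{aligned}
$$

Then $z_1\in S_1$ and $z_2\in S_2$. By (2.2), $z$ is in the kernel of the matrix $\rho$, so $\rho(z_1)=\rho(z-z_2)=\rho(z_2)$. These two terms cancel when we add the inequalities (3.3). With Lemma 3.5(2),

$$
\mathcal DG(z)\le\mathcal DU(z_1)+\mathcal DV(z_2)\le-\mu\big(|z_1|^2+|z_2|^2\big)\le-\tfrac\mu2|z|^2 .
$$

Thus $G$ is a Lyapunov matrix for $(K,L)$. The bound follows from $G\preceq(\overline P-\underline P)/4$. ∎

From now on Assumption 3.1 is in force. For $\tau\in[0,1]$ put

$$
\overline P_\tau=\tau\overline P_1+(1-\tau)\overline P_0,\qquad \underline P_\tau=\tau\underline P_1+(1-\tau)\underline P_0 .
$$

Say that a profile is *certified* by $(\tau,\zeta,\widetilde P)$ if

$$
\rho=\tau\rho^{(0)}+(1-\tau)c+\zeta+\mathcal D\widetilde P,\qquad \|\zeta\|\le\mu,\qquad \underline P_\tau\preceq\widetilde P\preceq\overline P_\tau. \tag{3.4}
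$$

Its *residual* is $\phi=\tau(c-\rho^{(0)})-\zeta$, so that $\rho=c-\phi+\mathcal D\widetilde P$. The initial profile is certified by $(1,0,0)$.

**Lemma 3.8 (Bounds for Certified Profiles).** *A certified profile satisfies the conclusions of Lemma 3.7 with bounds $\underline P_\tau,\overline P_\tau$. Moreover $\|\phi\|\le2\beta\mu$, and*

$$
\|Y_L\|\le\beta,\qquad \|X_K\|\le\beta^2,\qquad \|E_i\|\le\beta^5\|\phi\|,\qquad \|H_i-\Lambda_i\|\le\beta^5\|\phi\|\quad(i=1,2).
$$

*Proof.* The inequalities in Definition 2.3 are preserved under convex combinations. So $(K^\dagger,L^\dagger)$ brackets $q=\tau\rho^{(0)}+(1-\tau)c+\zeta$ with bounds $\underline P_\tau,\overline P_\tau$ and margin $\mu$, and Lemma 3.7 applies. In particular,

$$
\mathbb E\int_0^\infty|z_t|^2dt\le\frac\Gamma\mu|x|^2. \tag{3.5}
$$

The definition of $\beta$ gives $\|\rho\|\le\beta\mu$ and $\|\phi\|\le2\beta\mu$. Note that $\|Y_L\|=\|[L\;\,I]\|$ and $\|X_K\|=\|[K\;\,I]\|$. The bounds on these matrices then follow from (2.2) and $\Lambda_i\succeq\mu I$.

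Next,

$$
a-\rho=\phi+\mathcal D(P^{K,L}-\widetilde P),
$$

and the left-hand side vanishes on the graph. By (2.1), $x^\top(P^{K,L}-\widetilde P)x=\mathbb E\int\phi(z_t)\,dt$. So $\|P^{K,L}-\widetilde P\|\le\Gamma\|\phi\|/\mu$ by (3.5), and

$$
\|a-\rho\|\le(1+\gamma_M\Gamma/\mu)\|\phi\|\le\beta\|\phi\| .
$$

By (2.2), replacing $a$ by $\rho$ in (3.1) produces $\Lambda_i$ in place of $H_i$ and $0$ in place of $E_i$. Hence $\|E_i\|$ and $\|H_i-\Lambda_i\|$ are at most $\beta^4\|a-\rho\|$. ∎

### 3.3 Convergence and Complexity Analysis

**Lemma 3.9 (One-step Contraction).** *Let $0<\eta\le1/(36\beta^{12})$ and $0\le\delta\le\mu/(12\beta^4)$. Start from a profile certified by $(\tau,\zeta,\widetilde P)$, with residual $\phi$. Take one step of size $\eta$, using symmetric $\widehat H_i$ and matrices $\widehat E_i$ within $\delta$ of $H_i$ and $E_i$. The result is a certified profile with parameter $(1-\eta)\tau$, and its residual satisfies*

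$$
\|\phi^+\|\le(1-\eta/2)\|\phi\|+\tfrac{13}{2}\eta\beta^4\delta .
$$

*Proof.* We follow the update through all step sizes $\theta\in[0,\eta]$.

*Step 1: the update is defined.* Put $g=\beta^5\|\phi\|+\delta$. By Lemma 3.8, $g\le3\beta^6\mu$, and both $\|\widehat E_i\|$ and $\|\widehat H_i-\Lambda_i\|$ are at most $g$. Hence

$$
\Lambda_i(\theta)\succeq(\mu-\eta g)I\succeq\tfrac\mu2I .
$$

*Step 2: the error terms are small.* We have $|u+Kx|\le\beta^2|z|$ and $|w+Ly|\le\beta|z|$. So the form $e$ of Lemma 3.6 satisfies $\|e\|\le6\beta^4\delta\le\mu/2$.

The form $r(\theta)$ is a difference of two positive semidefinite forms, each of norm at most $2g^2/\mu$. Therefore

$$
\eta\|r(\theta)\|\le6\eta\beta^6g\le\frac{g}{6\beta^6}\le\min\Big\{\frac\mu2,\ \frac{\|\phi\|+\delta}{6}\Big\}. \tag{3.6}
$$

*Step 3: the new profile is certified.* By Lemma 3.6, $\rho(\theta)$ satisfies the equation in (3.4) with

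$$
\tau(\theta)=(1-\theta)\tau,\qquad \widetilde P(\theta)=(1-\theta)\widetilde P+\theta P^{K,L},\qquad \zeta(\theta)=(1-\theta)\zeta+\theta\big(e+\theta r(\theta)\big).
$$

Step 2 gives $\|\zeta(\theta)\|\le\mu$. Let $\Theta$ be the set of $\theta\in[0,\eta]$ for which

$$
\underline P_{\tau(\theta)}\preceq\widetilde P(\theta)\preceq\overline P_{\tau(\theta)} .
$$

This set is closed and contains $0$. At each of its points the profile is certified, so both inequalities are strict by Lemma 3.8. Thus $\Theta$ is also open in $[0,\eta]$, and $\Theta=[0,\eta]$.

*Step 4: the residual contracts.* The formulas in Step 3 give

$$
\phi^+=(1-\eta)\phi-\eta e-\eta^2r(\eta).
$$

By Step 2 and (3.6),

$$
\|\phi^+\|\le(1-\eta)\|\phi\|+6\eta\beta^4\delta+\tfrac\eta6(\|\phi\|+\delta),
$$

which implies the claim. ∎

**Lemma 3.10 (Distance to Equilibrium).** *There is at most one regular equilibrium. If it exists and is certified by $(0,0,P^*)$, then every certified profile satisfies*

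$$
\max\{\|K-K^*\|,\|L-L^*\|\}\le\beta^5\|\phi\|/\mu .
$$

*Proof.* Let $\rho^*=c+\mathcal DP^*$ be the form of a regular equilibrium. Let $\rho=c-\phi+\mathcal D\widetilde P$ be the form of any profile with stabilizing gains. Run the two closed loops with the same noise, from initial states $x'$ and $x$ respectively.

By (2.2), $\rho z_t=0$ and $\rho^*z_t^*=0$. Since $\mathcal D(\widetilde P-P^*)=\rho-\rho^*+\phi$, the identity (2.1) becomes

$$
x^\top(\widetilde P-P^*)x'=-\,\mathbb E\int_0^\infty z_t^\top\phi\,z_t^*\,dt .
$$

If $\phi=0$, then $\widetilde P=P^*$ and so $\rho=\rho^*$. This proves uniqueness.

If both profiles are certified, the Cauchy–Schwarz inequality and (3.5) give $\|\widetilde P-P^*\|\le\Gamma\|\phi\|/\mu$. Hence $\|\rho-\rho^*\|\le\beta\|\phi\|$. Finally, (2.2) gives

$$
\Lambda_2(L-L^*)=-\Pi_w(\rho-\rho^*)Y_{L^*},\qquad \Lambda_1(K-K^*)=\Pi_uY_L^\top(\rho-\rho^*)Z_{K^*,L^*}.
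$$

Now apply $\Lambda_i\succeq\mu I$ and the bounds on $Y_L$, $Y_{L^*}$ and $X_{K^*}$ from Lemma 3.8. ∎

*Proof of Theorem 3.3.* Apply Lemma 3.9 repeatedly with $\delta=0$, starting from the certificate $(1,0,0)$. Every iterate is certified, with

$$
\tau_m=(1-\eta)^m,\qquad \|\phi_m\|\le2\beta\mu(1-\eta/2)^m .
$$

Lemma 3.8 gives part 1.

The profiles and the matrices $\widetilde P_m$ are bounded, and $\Lambda_i^{(m)}\succeq\mu I$. So a subsequence converges to a profile and a matrix $P^*$. Since $\tau_m\to0$ and $\phi_m\to0$, the limit profile is certified by $(0,0,P^*)$. By Lemma 3.8 its gains are stabilizing, so it is a regular equilibrium. Lemma 3.10 gives uniqueness and part 2. ∎

*Proof of Corollary 3.4.* The cost $c$ is positive definite on $\{w=0\}$, so $L^\dagger=0$ admits the lower bound $\underline P_0=0$. The strict bounded real lemma [9] states that $K^\dagger$ is robust if and only if $c+\mathcal D\overline P$ is negative definite on $\{u=-K^\dagger x\}$ for some $\overline P\succ0$. Hence $(K^\dagger,0)$ brackets $c$ for every robust $K^\dagger$, and Proposition 3.2 applies.

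Since $P^*\succeq0$, Lemma 3.5(1) gives $\rho^*(0,u,0)\ge u^\top Ru$. So Lemma 2.2 applies to $(K^*,\ell^*)$.

In continuous time with $L=(\ell,0)$ and $P=P^{K,L}$, the formulas (3.1) become

$$
H_1=R,\qquad E_1=RK-B^\top P,\qquad H_2=\gamma^2I,\qquad E_2=(\gamma^2\ell+D^\top P,\ 0).
$$

These give the stated recursion. ∎

## 4 The Natural Policy Gradient Method with Unknown Parameters

Without a model, each player must estimate its advantage function $a_i$ from data. The two estimates need not be consistent with each other, and the errors may depend on the past in any way.

**Theorem 4.1 (Convergence with Estimated Gradients).** *Let Assumption 3.1 hold and let $0<\eta\le1/(36\beta^{12})$. Suppose that in every round Algorithm 1 uses symmetric $\widehat H_i$ and matrices $\widehat E_i$ within $\delta\le\mu/(12\beta^4)$ of $H_i$ and $E_i$. Then part 1 of Theorem 3.3 still holds, and*

$$
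\max\{\|K^{(m)}-K^*\|,\|L^{(m)}-L^*\|\}\le2\beta^6(1-\eta/2)^m+13\beta^9\delta/\mu .
$$

*Proof.* By Lemma 3.9 every iterate is certified, and

$$
\|\phi_m\|\le2\beta\mu(1-\eta/2)^m+13\beta^4\delta .
$$

The equilibrium is certified by $(0,0,P^*)$, as shown in the proof of Theorem 3.3. Apply Lemmas 3.8 and 3.10. ∎

## 5 An Example: Failure of the Standard Simultaneous Method

The simultaneous natural gradient method simulated in [21] uses two state-feedback gains:

$$
K\leftarrow K-\tfrac\eta2\nabla_KC\,\Sigma^{-1},\qquad \ell\leftarrow\ell+\tfrac\eta2\nabla_\ell C\,\Sigma^{-1}. \tag{5.1}
$$

In discrete time the advantage function contains the term $2u^\top B^\top PDw$. The rule (5.1) ignores this term, and it can make the two gains rotate out of the stabilizing set.

**Proposition 5.1.** *There is a discrete-time robust control game with a robust gain $K^{(0)}$ such that, for every sufficiently small $\eta>0$, the iteration (5.1) started at $(K^{(0)},0)$ reaches a pair that is not stabilizing.*

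By Corollary 3.4, Algorithm 1 converges from the same gains. Rescaling $w$ multiplies the adversary's effective step by an arbitrary positive constant. So no fixed ratio of step sizes makes (5.1) converge in all games.

*Proof.* **Set-up.** Let $h\ge20$ and $\epsilon=1/(12h)$. The state is $(x,s)\in\mathbb R^2$, the actions are scalar, and

$$
x_{t+1}=x_t+\epsilon(w_t-x_t),\qquad s_{t+1}=\sqrt{\epsilon/2}\,(u_t+2hw_t),
$$

$$
c=\epsilon x^2+s^2+\tfrac\epsilon2u^2-\epsilon(1+2h^2)w^2 .
$$

For $P=\operatorname{diag}(p,1)$,

$$
c+\mathcal DP=\epsilon\big[x^2+u^2+2huw-w^2+2px(w-x)+\epsilon p(w-x)^2\big]. \tag{5.2}
$$

Take $K^{(0)}=(3,0)$. With $u=-3x$ and $p=3h$, the bracket in (5.2) equals

$$
(10-6h)x^2-w^2+\tfrac14(w-x)^2,
$$

which is negative definite in $(x,w)$. Hence, for small $\nu>0$, the matrix $\overline P=\operatorname{diag}(3h,1+\nu)$ makes $c+\mathcal D\overline P$ negative definite on $\{u=-3x\}$. So $K^{(0)}$ is robust.

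**The iteration.** Consider gains $K=(k,0)$ and $\ell=(l,0)$. The closed-loop eigenvalues are $0$ and $f=1-\epsilon(1+l)$. When $|f|<1$, the value matrix is $\operatorname{diag}(p,1)$ with

$$
p=\frac{1+k^2-l^2+2hkl}{(1+l)\big(2-\epsilon(1+l)\big)} .
$$

The advantage function (5.2) does not involve $s$, so the gains on $s$ stay zero. With $\Delta=\eta/12$, the rule (5.1) becomes

$$
k^+=k-\Delta\Big(l+\frac kh\Big),\qquad l^+=l+\Delta\Big(k-\frac{l+pf}{h}\Big). \tag{5.3}
$$

**Half a rotation.** As $h\to\infty$, the vector field in (5.3) converges, uniformly on compact subsets of $\{l>-1\}$, to that of

$$
\dot k=-l,\qquad \dot l=\frac{k}{1+l}.
$$

This system conserves $k^2+l^2+\frac23l^3$. Its orbit from $(3,0)$ follows a compact arc in $\{l\ge0\}$ that contains no rest point. It therefore reaches $(-3,0)$ in finite time, and then enters the open rectangle $(-4,-\frac52)\times(-1,0)$.

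By the convergence of Euler's method, we can fix $h$ so large that, for all small $\eta$, some iterate of (5.3) lies in this rectangle.

**Loss of stability.** Whenever $-4\le k\le-1$ and $-1<l\le0$, we have $p\ge0$ and $0<f<1$. Therefore

$$
l^+-l\le-\Delta(1-1/h),\qquad 0\le k^+-k\le\Delta(1+4/h).
$$

Since $h\ge20$, each increase in $k$ is less than $\frac32$ times the corresponding decrease in $l$. So $k$ remains in $[-4,-1]$ for as long as $l>-1$. After finitely many steps $l\le-1$, and then $f\ge1$. ∎
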